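\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\eps}{\varepsilon}

\title{The $3/4$ efficiency bound for proportional allocation fails\\
for coarse correlated equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johari and Tsitsiklis proved that pure Nash equilibria of Kelly's proportional
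allocation mechanism achieve at least $3/4$ of the optimal welfare when
valuations are concave. Caragiannis and Voudouris asked whether this bound
holds for coarse correlated equilibria (CCE), and whether the mechanism has
non-pure CCE at all. We answer both questions. We construct a CCE that achieves
less than $0.696$ of the optimal welfare. Four bidders suffice to fall below
$3/4$, and the price of anarchy of CCE is strictly worse than that of pure
equilibria for every number $N\ge2$ of bidders. The additional loss is governed
by the fluctuation of the price. When the relative dispersion of the price is
at most $\delta$, the worst-case efficiency is $3/4-\Theta(\sqrt\delta)$ as
$\delta\to0$. The bound of $1/2$ for pure equilibria of budget-constrained
bidders also fails for CCE.

\medskip
\noindent\textbf{Keywords:} proportional allocation, Kelly mechanism, coarse
correlated equilibria, price of anarchy, no-regret learning
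\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{proportional allocation mechanism} (\citep{Kelly}) is a standard way
to share a divisible resource such as the bandwidth of a link. Each user pays a
bid and receives a share proportional to it, so the total bid acts as the price
of the resource. The efficiency of the mechanism is measured by the \emph{price
of anarchy} (PoA, \citep{KP}), here the worst-case ratio of equilibrium welfare
to optimal welfare. For concave valuations, the PoA of pure Nash equilibria is
exactly $3/4$ (\citep{JT}).

Users who bid repeatedly need not reach a Nash equilibrium. If each of them only
ensures that no fixed bid would have done better in hindsight, then the
empirical distribution of play approaches the larger set of \emph{coarse
correlated equilibria} (CCE, \citep{MV,BHLR}). Many classical PoA bounds remain
valid on this set (\citep{Rough}). For proportional allocation, the best
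published guarantee for CCE is $1/2$, due to Caragiannis and Voudouris
\citep{CV16}, and the worst published example is still the pure equilibrium of
efficiency $3/4$.

This led Caragiannis and Voudouris \citep[Section~5]{CV16} to ask whether $3/4$
is the tight bound for CCE. They showed that all mixed Nash equilibria of the
mechanism are pure, reported that they had found no CCE that is not pure, and
asked whether one exists.

\subsection{Our contribution}

We show that non-pure CCE exist and that $3/4$ is not the tight bound. There is
a CCE whose efficiency is below $0.696$, and a CCE with four bidders whose
efficiency is below $3/4$. For every number $N\ge2$ of bidders, some CCE is less
efficient than every pure equilibrium of every game with $N$ bidders, see
Theorem~\ref{thm:main}. These equilibria consist of two bid vectors with
positive entries, and all their incentive constraints are strict. They therefore
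survive for smooth and strictly concave valuations, and do not depend on how the
mechanism treats zero bids. They also give sequences of play in which every
bidder has negative regret, see Corollary~\ref{cor:regret}.

We then identify the source of the loss. Let $\delta$ be half the mean absolute
deviation of the price divided by its mean. Every CCE has efficiency at least
$3/4-6\sqrt\delta$, and there are CCE of efficiency at most
$3/4-\frac14\sqrt\delta$ for all small $\delta$, see
Theorem~\ref{thm:dispersion}. So the bound of $3/4$ holds whenever the price is
constant, however the shares vary, and the square root is the correct order of
its deterioration.

Finally, we consider bidders with budgets. Pure equilibria then achieve half of
the optimal effective welfare (\citep{CV21}). We give a CCE that achieves less
than $0.492$ of it, see Theorem~\ref{thm:budget}.

We do not determine the exact PoA of CCE. Together with \citep{CV16}, our
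results place it in the interval $[1/2,\,0.696)$.

\subsection{Related work}

\subsubsection{Pure and mixed equilibria}

Hajek and Gopalakrishnan \citep{HG} showed that the mechanism has a unique pure
equilibrium for differentiable, increasing and concave valuations. Johari and
Tsitsiklis \citep{JT} proved the bound of $3/4$. Their worst case has one large
bidder and many small ones, all with linear valuations, and our construction
modifies this instance. Caragiannis and Voudouris \citep{CV16} showed that
independent randomization creates no further equilibria.

\subsubsection{Worst-case bounds for more general equilibria}

Syrgkanis and Tardos \citep{ST} proved a guarantee of $2-\sqrt3$ for CCE and
Bayes--Nash equilibria. This was raised to $1/2$ in \citep{CV16}, and
Christodoulou, Sgouritsa and Tang \citep{CST} extended the latter guarantee to
subadditive valuations on several resources. The earlier example closest to ours
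is \citep[Lemma~5.2]{CV16}, which has efficiency at most $0.7154$ but concerns
coarse correlated \emph{Bayesian} equilibria of a game with private valuations.
Games of complete information are a special case of that model, so our bound of
$0.696$ improves on this example too.

With budgets, the guarantee for CCE is $0.3596$ in \citep{CV16} and
$1/2.618\approx0.382$ in \citep{CST}, whereas the PoA of pure equilibria is
exactly $1/2$ (\citep{CV16,CV21}). Separations between CCE and finer equilibrium
concepts are known for other games, including single-item first-price auctions
(\citep{FLN}) and splittable congestion games (\citep{RS}).

\subsubsection{Learning and mean profiles}

For \emph{linear} valuations, Even-Dar, Mansour and Nadav \citep{EMN} showed
that the average bids and utilities of no-regret play converge to those of a
Nash equilibrium. Ben Mazziane et al.\ \citep{BMAD} recently proved convergence
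of specific learning rules for logarithmic utilities. By
Corollary~\ref{cor:regret}, small regret alone does not imply such conclusions
for general concave valuations.

Our proof of the guarantee $3/4-6\sqrt\delta$ treats the mean of a random
profile as an approximate equilibrium. Arguments of this kind appear in
\citep{EMN}, and for mixed equilibria of congestion games in Wu, M\"ohring, Ren
and Xu \citep{WMRX}. Deviations defined through expected bids were used for
proportional allocation in \citep{CV16}, and small steps towards the optimum are
the basis of local smoothness (\citep{RS}).

\subsection{Outline of the paper}

Section~\ref{sec:model} defines the games, their equilibria and the PoA.
Section~\ref{sec:separation} presents the inefficient CCE,
Section~\ref{sec:dispersion} relates efficiency to the dispersion of the price,
and Section~\ref{sec:budgets} treats budgets. Section~\ref{sec:summary}
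summarizes the results and lists open questions. Detailed proofs are collected
in Appendix~\ref{app}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Proportional allocation games}

A \emph{proportional allocation game} $\G$ has $N\ge2$ bidders and one unit of a
divisible resource. It is specified by (G1)--(G3).
\begin{itemize}
\item \textbf{(G1)} Bidder $i$ has a \emph{valuation}
$v_i:[0,1]\to[0,\infty)$ that is continuous, concave and non-decreasing, with
$v_i(0)=0$. At least one valuation is not identically zero.
\item \textbf{(G2)} Bidder $i$ submits a \emph{bid} $b_i\ge0$. The \emph{price}
is $B=\sum_i b_i$. The \emph{share} of bidder $i$ is $x_i=b_i/B$ if $B>0$, and
$x_i=0$ if $B=0$.
\item \textbf{(G3)} The \emph{utility} of bidder $i$ is $u_i(b)=v_i(x_i)-b_i$.
\end{itemize}
The \emph{welfare} of a bid vector is $\SW(b)=\sum_i v_i(x_i)$. We write
$\OPT>0$ for the maximum of $\sum_i v_i(x_i^*)$ over all $x^*\ge0$ with
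$\sum_i x_i^*=1$.

\subsection{Equilibria}

Let $b$ be a random bid vector with finite expectation. Its components may be
correlated. The \emph{regret} of bidder $i$ is
\[
 r_i(b):=\sup_{y\ge0}\ \E[u_i(y,b_{-i})]-\E[u_i(b)].
\]
We call $b$ a \emph{coarse correlated equilibrium} (CCE) if $r_i(b)\le0$ for all
$i$, and a \emph{strict} CCE if $r_i(b)<0$ for all $i$. A \emph{pure
equilibrium} is a deterministic CCE.

Every CCE has a positive mean price $\beta:=\E[B]$. Otherwise $B=0$ almost
surely, and a bidder with $v_i(1)>0$ would gain from a small positive bid. We
define the \emph{dispersion} of a CCE as
\begin{equation}\label{eq:delta}
 \delta(b):=\frac{\E|B-\beta|}{2\beta}
 =\frac{\E[(B-\beta)^+]}{\beta}=\frac{\E[(\beta-B)^+]}{\beta}.
\end{equation}

\subsection{The price of anarchy}

The \emph{efficiency} of a CCE $b$ is $\E[\SW(b)]/\OPT$. We denote by
$\rho_{pure}(N)$ and $\rho_{cce}(N)$ the infimum of the efficiency over all pure
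equilibria and over all CCE, respectively, of games with $N$ bidders. As in
\citep{JT,CV16}, these ratios are at most $1$, and smaller values are worse.

For an integer $n\ge1$, put
\begin{equation}\label{eq:fn}
 f_n(s):=1-s+\frac{s^2}{1-s/n}\quad(0<s<1),
 \qquad s_n:=n\Big(1-\sqrt{\tfrac{n}{n+1}}\Big).
\end{equation}
Lemma~\ref{lem:pure} is the finite form of the bound in \citep{JT}. We include
its short proof in Appendix~\ref{app:pure}, since our valuations need not be
differentiable.

\begin{lemma}[\citep{JT}]\label{lem:pure}
The function $f_n$ attains its minimum at $s_n\in(0,\frac12)$, and
$\rho_{pure}(n+1)=f_n(s_n)$.
\end{lemma}

The values $f_n(s_n)$ exceed $3/4$ and converge to $3/4$ as $n\to\infty$.

\begin{example}\label{ex:JT}
Let bidder $0$ have the valuation $x$, and let bidders $1,\dots,n$ have the
valuation $ax$ with $a=s_n/(1-s_n/n)<1$. Consider the bids with price $B=s_n$
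that give the share $1-s_n$ to bidder $0$ and the share $s_n/n$ to everyone
else. Each utility is concave in the bidder's own bid, and the first-order
conditions $v_i'(x_i)(1-x_i)=B$ hold. So this is a pure equilibrium. Its welfare
is $f_n(s_n)$, while $\OPT=1$.
\end{example}

\section{Efficiency results for coarse correlated equilibria}\label{sec:results}

\subsection{Equilibria that are worse than all pure equilibria}
\label{sec:separation}

Theorem~\ref{thm:main} answers the two questions from \citep{CV16}.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{itemize}
\item[a)] $\rho_{cce}(586)<0.696$.
\item[b)] $\rho_{cce}(4)<3/4$.
\item[c)] $\rho_{cce}(N)<\rho_{pure}(N)$ for every $N\ge2$.
\end{itemize}
Each inequality is witnessed by a strict CCE that is supported on two bid
vectors with positive entries. The valuations can be chosen to be smooth,
strictly increasing and strictly concave.
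\end{theorem}

The equilibria in Theorem~\ref{thm:main} are less efficient than every pure
equilibrium of their games, so they are not mixtures of pure equilibria. They
all come from the following family.

\begin{definition}[Two-price profiles]\label{def:two}
Given an integer $n\ge1$ and numbers $q,s,P\in(0,1)$, put
\begin{equation}\label{eq:params}
 p:=1-q,\qquad \theta:=\frac sn,\qquad \sigma:=q+p\theta,\qquad
 a:=\frac{P}{1-\sigma}.
\end{equation}
The game $\G(n,q,s,P)$ has a \emph{large} bidder with $v_0(x)=x$ and $n$
\emph{small} bidders with $v_i(x)=a\min\{x,\theta\}$, $i=1,\dots,n$. For
$0<\eps<\min\{a,1-\sigma,\sqrt P\}$, the random bid vector $b^\eps$ has two
states.
\begin{itemize}
\item With probability $p$ the price is $P$. The large bidder bids $(1-s)P$, and
each small bidder bids $\theta P$.
\item With probability $q$ the price is $\eps^2$. The large bidder bids
$(1-(\sigma+\eps)s)\eps^2$, and each small bidder bids
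$(\sigma+\eps)\theta\eps^2$.
\end{itemize}
We call these the \emph{expensive} and the \emph{cheap} state, respectively.
\end{definition}

The construction works as follows when $n$ is large and $q$ is small. In the
cheap state, the large bidder receives most of the resource almost for free. A
fixed bid would win little more in that state, and would have to be paid in
full. This gives her an advantage of order $q$ over every fixed bid. Her utility
is smooth around her best response, so this advantage allows her to underbid by
an amount of order $\sqrt q$ in the expensive state. The small bidders take the
share that she gives up, and the welfare drops by order $\sqrt q$.

A small bidder could also exploit the cheap state, but the cap $\theta$ limits
her gain. It suffices to compensate her with slightly more than the fraction
$\sigma$ of her cap in that state. Lemma~\ref{lem:two} makes this precise. Its
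proof is in Appendix~\ref{app:two}.

\begin{lemma}\label{lem:two}
Suppose that
\begin{equation}\label{eq:admissible}
 2\sqrt{psP}\ >\ R:=p\,(s+P)+qs\,(P+\sigma).
\end{equation}
Then $b^\eps$ is a strict CCE of $\G(n,q,s,P)$ with $\delta(b^\eps)\le q$ for
all sufficiently small $\eps>0$. Moreover, $\OPT\ge1$ and
\begin{equation}\label{eq:W}
 \lim_{\eps\to0}\E[\SW(b^\eps)]=W:=1-(1-a)\,s\,(p+q\sigma).
\end{equation}
\end{lemma}

Table~\ref{tab} lists three choices of parameters with $4psP>R^2$. The first
yields Theorem~\ref{thm:main}a, and the second yields Theorem~\ref{thm:main}b.
For Theorem~\ref{thm:main}c, we let $s$ and $P$ move away from the value $s_n$
of Example~\ref{ex:JT} in opposite directions, see Appendix~\ref{app:main}.

\begin{table}[htb]
\centering
\begin{tabular}{rlllllllc}
\hline
$n$ & $q$ & $s$ & $P$ & $\sigma$ & $R$ & $R^2$ & $4psP$ & $W$\\
\hline
585 & 0.07 & 0.585 & 0.4126 & 0.07093 & 0.9475685535 & $<0.897887$
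 & 0.89790012 & $<0.69595$\\
3 & 0.06 & 0.45 & 0.332 & 0.201 & 0.749471 & $<0.561707$
 & 0.561744 & $<0.7496$\\
890 & 0.03 & 0.89 & 0.7875 & 0.03097 & 1.649028149 & $<2.719294$
 & 2.719395 & --\\
\hline
\end{tabular}
\caption{Parameters that satisfy \eqref{eq:admissible}. Entries without an
inequality sign are exact. The third row is used in Section~\ref{sec:budgets}.}
\label{tab}
\end{table}

The inefficiency can be reached by repeated play without any correlation device.
Corollary~\ref{cor:regret} is proved in Appendix~\ref{app:main}.

\begin{corollary}\label{cor:regret}
There are a game and a periodic sequence of bid vectors $b^1,b^2,\dots$ such
that, for all sufficiently large $T$,
\[
 \sum_{t=1}^T u_i(b^t)>\sup_{y\ge0}\sum_{t=1}^T u_i(y,b^t_{-i})
 \quad\text{for all }i,
 \qquad\text{and}\qquad
 \frac1T\sum_{t=1}^T\SW(b^t)<0.696\cdot\OPT .
\]
\end{corollary}

\subsection{Efficiency and the dispersion of the price}\label{sec:dispersion}

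The price varies in a two-price profile. Theorem~\ref{thm:dispersion} shows that
this cannot be avoided, and that these profiles lose as much as their dispersion
permits, up to a constant factor.

\begin{theorem}\label{thm:dispersion}
The following statements hold.
\begin{itemize}
\item[a)] Every CCE $b$ of every proportional allocation game has efficiency at
least $\frac34-6\sqrt{\delta(b)}$.
\item[b)] For every sufficiently small $\delta>0$, some game has a strict CCE
$b$ with $\delta(b)\le\delta$ and efficiency at most
$\frac34-\frac14\sqrt\delta$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:dispersion}a holds for any number of bidders and assumes
nothing about the distribution of the shares. For $\delta(b)=0$, it extends the
bound of \citep{JT} to all CCE with a constant price.

To prove it, consider a CCE with mean price $\beta$ and random shares $X_i$, and
write
\[
 \bar x_i:=\E[X_i],\qquad V_i:=\E[v_i(X_i)],\qquad
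 M:=\min\{1,\beta/B\},
\]
where $M=1$ if $B=0$. The fixed bid $\beta\tau$ would buy the share $\tau$ at
the mean price. Lemma~\ref{lem:deviation} bounds the effect of this deviation,
see Appendix~\ref{app:deviation}.

\begin{lemma}\label{lem:deviation}
For every CCE, every bidder $i$ and every $\tau\in[0,1]$,
\begin{equation}\label{eq:deviation}
 (1-\tau)\big(v_i(\tau)-V_i\big)\le\beta(\tau-\bar x_i)+e_i(\tau),
\end{equation}
where
$e_i(\tau):=\E\big[(1-M)\big(\tau v_i(X_i)+(1-\tau)v_i(\tau)\big)\big]
+\E\big[X_i(\beta-B)^+\big]\ge0$.
\end{lemma}

Inequality~\eqref{eq:deviation} is an approximate form of the equilibrium
condition in Example~\ref{ex:JT}, and its errors add up to $O(\delta(b))\cdot\OPT$
over all bidders. We apply it after a step of length $\eps$ from the mean shares
towards three quarters of the optimal shares. This loses a fraction
$O(\eps+\delta(b)/\eps)$ of $\OPT$, and balancing the two terms gives
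Theorem~\ref{thm:dispersion}a. Theorem~\ref{thm:dispersion}b follows from
Lemma~\ref{lem:two}. Both proofs are in Appendix~\ref{app:dispersion}.

\subsection{Budget-constrained bidders}\label{sec:budgets}

Suppose now that bidder $i$ may bid at most a \emph{budget} $c_i$, both in
equilibrium and when deviating. Following \citep{CV16}, the \emph{effective
welfare} of a random allocation $X$ is
\[
 \EW(X):=\sum_i\min\{\E[v_i(X_i)],\,c_i\},
\]
and $\EW^*$ is its maximum over all deterministic allocations. Pure equilibria
achieve at least $\EW^*/2$ (\citep{CV21}). This bound does not extend to CCE
either.

\begin{theorem}\label{thm:budget}
There is a proportional allocation game with budgets that has a strict CCE of
effective welfare less than $0.492\cdot\EW^*$.
\end{theorem}

The proof in Appendix~\ref{app:budget} adds a steep initial segment to the
valuations of the small bidders. This segment makes their values exceed their
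budgets and gives them no new reason to deviate.

\section{Summary}\label{sec:summary}

Proportional allocation with concave valuations has non-pure CCE for every
number of bidders. These equilibria violate the bounds of $3/4$ and $1/2$ that
hold for pure equilibria without and with budgets, respectively. Without
budgets, any loss beyond $1/4$ requires a fluctuating price, and its worst case
is of the order of the square root of the dispersion.

The exact PoA of CCE remains open, and we do not claim that $0.696$ is optimal.
Our examples also leave open whether Bayes--Nash equilibria with independent
valuations satisfy the bound of $3/4$, since they rely on correlated bids.
Finally, Corollary~\ref{cor:regret} concerns sequences of play with low regret.
It does not say that a particular learning rule produces such a sequence, and it
would be useful to know which rules keep the price stable enough for
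Theorem~\ref{thm:dispersion}a to apply.

\appendix

\section{Detailed Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:pure}}\label{app:pure}

The derivative $f_n'(s)=-1+n\big((1-s/n)^{-2}-1\big)$ is increasing and vanishes
at $s_n$. Since $(1+1/n)^{-1/2}>1-\frac1{2n}$, we have $0<s_n<\frac12$.
Example~\ref{ex:JT} shows that $\rho_{pure}(n+1)\le f_n(s_n)$.

For the converse, let $b$ be a pure equilibrium with shares $x_i$ and price
$B>0$. At least two bids are positive, since a sole positive bidder would gain
by halving her bid. Hence $x_i<1$ for all $i$. Against the other bids, bidder
$i$ pays $(B-b_i)x/(1-x)$ for a share $x\in[0,1)$. The derivative of this
payment at $x_i$ is $a_i:=B/(1-x_i)$. Fix $x\in[0,1]$. Moving from $x_i$ to
$x_i+t(x-x_i)$ changes her value by at least $t(v_i(x)-v_i(x_i))$ and her
payment by $ta_i(x-x_i)+o(t)$ as $t\downarrow0$. No such move is profitable, so
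\begin{equation}\label{eq:supergradient}
 v_i(x)\le v_i(x_i)+a_i(x-x_i)\qquad\forall x\in[0,1].
\end{equation}
Put $L:=\sum_i a_ix_i$ and $a_{\max}:=\max_i a_i\ge L$. Taking $x=0$ in
\eqref{eq:supergradient} gives $\SW(b)\ge L$, and taking $x=x_i^*$ gives
$\OPT\le\SW(b)+a_{\max}-L$. Therefore
\[
 \frac{\SW(b)}{\OPT}\ge\frac{\SW(b)}{\SW(b)+a_{\max}-L}\ge\frac{L}{a_{\max}}.
\]
Let bidder $0$ have the largest share, and write $x_0=1-s$. Then $a_{\max}=B/s$,
and the convexity of $x/(1-x)$ yields
\[
 \frac{L}{a_{\max}}=1-s+s\sum_{i=1}^n\frac{x_i}{1-x_i}\ge f_n(s)\ge f_n(s_n).
\]
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:two}}\label{app:two}

We will use the following consequences of \eqref{eq:params}:
\begin{equation}\label{eq:identities}
 1-\sigma=p(1-\theta),\qquad pa(1-\theta)=P,\qquad a-P=a\sigma .
\end{equation}

\textbf{Step I: The small bidders.}
A small bidder receives the share $\theta$ in the expensive state and the share
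$(\sigma+\eps)\theta\le\theta$ in the cheap state. Her expected utility is
\begin{equation}\label{eq:small-actual}
 p\theta(a-P)+q(\sigma+\eps)\theta(a-\eps^2)
 \ \ge\ a\sigma\theta+q\theta\eps(a-\eps)\ >\ a\sigma\theta .
\end{equation}
Suppose that she deviates to a fixed bid $y\ge0$. Her value in the cheap state
is at most $a\theta$, and the other bids sum to $(1-\theta)P$ in the expensive
state. So her expected utility is at most
\[
 \varphi(y):=qa\theta+pa\min\Big\{\theta,\ \frac{y}{y+(1-\theta)P}\Big\}-y .
\]
For $y\ge\theta P$ the minimum equals $\theta$, and $\varphi$ is decreasing. For
$0<y<\theta P$, we obtain from \eqref{eq:identities} that
\[
 \varphi'(y)=\frac{pa(1-\theta)P}{(y+(1-\theta)P)^2}-1
 =\frac{P^2}{(y+(1-\theta)P)^2}-1>0 .
\]
Hence $\varphi(y)\le\varphi(\theta P)=\theta(a-P)=a\sigma\theta$ for all $y$.
By \eqref{eq:small-actual}, her regret is negative.

\textbf{Step II: The large bidder.}
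Her expected utility is
\begin{equation}\label{eq:large-actual}
 p(1-s)(1-P)+q\big(1-(\sigma+\eps)s\big)(1-\eps^2).
\end{equation}
Suppose that she deviates to a fixed bid $y\ge0$. Her value in the cheap state
is at most $1$, and the other bids sum to $sP$ in the expensive state. So her
expected utility is at most
\begin{equation}\label{eq:large-dev}
 q+\frac{py}{y+sP}-y
 =1+sP-\Big(\frac{psP}{y+sP}+(y+sP)\Big)
 \le1+sP-2\sqrt{psP},
\end{equation}
by the inequality of arithmetic and geometric means. The last expression depends
on neither $y$ nor $\eps$. As $\eps\to0$, the utility \eqref{eq:large-actual}
converges to
\[
 p(1-s)(1-P)+q(1-\sigma s)=1+sP-p(s+P)-qs(P+\sigma)=1+sP-R .
\]
By \eqref{eq:admissible}, this limit is strictly larger than the bound in
\eqref{eq:large-dev}. So her regret is negative for all sufficiently small
$\eps$.

\textbf{Step III: Welfare and dispersion.}
The expected total share of the small bidders is
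$\bar s_\eps:=s(p+q(\sigma+\eps))$, and none of them ever exceeds the cap
$\theta$. Thus $\E[\SW(b^\eps)]=1-\bar s_\eps+a\bar s_\eps$, which gives
\eqref{eq:W}. Allocating everything to the large bidder shows that $\OPT\ge1$.
Since $\eps^2<P$, the price is below its mean only in the cheap state, and
\eqref{eq:delta} gives $\delta(b^\eps)\le q$.
\hfill$\square$

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:regret}}
\label{app:main}

\textbf{Proof of Theorem~\ref{thm:main}a--b:}
The first two rows of Table~\ref{tab} satisfy \eqref{eq:admissible}. By
\eqref{eq:W}, their values of $W$ are
\begin{align*}
 1-\Big(1-\frac{0.4126}{0.92907}\Big)\cdot0.585\cdot0.9349651&<0.69595,\\
 1-\Big(1-\frac{0.332}{0.799}\Big)\cdot0.45\cdot0.95206&<0.7496 .
\end{align*}
Both claims follow from Lemma~\ref{lem:two} with a sufficiently small $\eps$.

\textbf{Proof of Theorem~\ref{thm:main}c:}
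Fix $n=N-1$, and put $\theta_n:=s_n/n$. Since $\theta_n\le s_n<\frac12$, we can
fix $\gamma>0$ with
\begin{equation}\label{eq:gamma}
 \gamma^2<s_n^2\,(1-s_n-\theta_n).
\end{equation}
For small $q>0$, choose $s:=s_n+\gamma\sqrt q$ and $P:=s_n-\gamma\sqrt q$. Then
$s+P=2s_n$, $sP=s_n^2-\gamma^2q$ and $\sigma=\theta_n+O(\sqrt q)$ as $q\to0$.
It follows that
\begin{align*}
 2\sqrt{psP}&=2s_n-q\Big(s_n+\frac{\gamma^2}{s_n}\Big)+O(q^2),\\
 R&=2s_n-2qs_n+qs_n(s_n+\theta_n)+O(q^{3/2}).
\end{align*}
The difference equals
$q\big(s_n(1-s_n-\theta_n)-\gamma^2/s_n\big)+O(q^{3/2})$. By \eqref{eq:gamma},
condition~\eqref{eq:admissible} holds for all sufficiently small $q$.

Next, $a=P/(1-s/n)+O(q)$ and $p+q\sigma=1+O(q)$. Using $P=s-2\gamma\sqrt q$ and
$f_n'(s_n)=0$, we obtain
\[
 W=1-s+\frac{sP}{1-s/n}+O(q)
  =f_n(s)-\frac{2\gamma s\sqrt q}{1-s/n}+O(q)
  =f_n(s_n)-\frac{2\gamma s_n}{1-\theta_n}\sqrt q+O(q).
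\]
So $W<f_n(s_n)$ for small $q$, and Lemmas~\ref{lem:pure} and~\ref{lem:two} give
the claim.

\textbf{Smooth valuations:}
Suppose that each valuation is changed by at most $\eta$ in the supremum norm.
Then each regret changes by at most $2\eta$, and the expected welfare and $\OPT$
each change by at most $N\eta$. A strict CCE thus remains a strict CCE for small
$\eta$, and strict bounds on its efficiency are preserved. The Bernstein
polynomials of $v_i$ are concave and non-decreasing, vanish at $0$, and converge
uniformly to $v_i$. Adding a small positive multiple of $\ln(1+x)$ makes them
strictly increasing and strictly concave.
\hfill$\square$

\medskip
\textbf{Proof of Corollary~\ref{cor:regret}:}
Take the strict CCE $b^\eps$ from the first row of Table~\ref{tab}. Repeat a
block of $100$ rounds that consists of $93$ expensive and $7$ cheap states. In
each complete block, any fixed bid changes the total utility of bidder $i$ by at
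most $100\,r_i(b^\eps)<0$. In each of the fewer than $100$ remaining rounds, it
gains at most $v_i(1)+P$. The first inequality therefore holds for all large
$T$. The average welfare converges to $\E[\SW(b^\eps)]<0.696\cdot\OPT$, which
gives the second.
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:deviation}}\label{app:deviation}

Let $S$ be the random share of bidder $i$ after she deviates to the bid
$\beta\tau$. We claim that
\begin{equation}\label{eq:share}
 S\ge M\big(\tau X_i+(1-\tau)\tau\big).
\end{equation}
This is clear if $\tau=0$. It is also clear if $\tau>0$ and $B=0$, since then
$S=1$. Otherwise, the other bids sum to $B(1-X_i)$, and
\[
 S=\frac{\tau}{\tau+(B/\beta)(1-X_i)}
 \ge\frac{M\tau}{\tau+1-X_i}\ge M\tau\,(1-\tau+X_i),
\]
where the last step uses $1/t\ge2-t$ for $t>0$. This proves \eqref{eq:share}.

Since $v_i$ is non-decreasing and concave with $v_i(0)=0$, we deduce that
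$v_i(S)\ge M\big(\tau v_i(X_i)+(1-\tau)v_i(\tau)\big)$. Moreover, $b_i=X_iB$.
The equilibrium condition for the bid $\beta\tau$ thus implies
\[
 V_i-\E[X_iB]\ \ge\ \tau V_i+(1-\tau)v_i(\tau)
 -\E\big[(1-M)\big(\tau v_i(X_i)+(1-\tau)v_i(\tau)\big)\big]-\beta\tau .
\]
Inserting $\E[X_iB]\ge\beta\bar x_i-\E[X_i(\beta-B)^+]$ and rearranging gives
\eqref{eq:deviation}.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:dispersion}}\label{app:dispersion}

\textbf{Proof of Theorem~\ref{thm:dispersion}a:}
We scale valuations and bids so that $\OPT=1$, and write $\delta:=\delta(b)$ and
$V:=\sum_iV_i$. We may assume that $V<\frac34$ and $\delta\le\frac1{64}$, since
the claim is trivial otherwise. No bidder gains by bidding $0$, so
$\beta\le V<\frac34$. Let $x^*$ be an optimal allocation, fix
$\eps\in(0,\frac12]$, and put
\[
 w_i:=\tfrac34x_i^*-\bar x_i,\qquad
 \tau_i:=\bar x_i+\eps w_i=(1-\eps)\bar x_i+\tfrac34\eps x_i^*,\qquad
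 D_i:=\tfrac34v_i(x_i^*)-V_i,\qquad e_i:=e_i(\tau_i).
\]

\textbf{Step I: The total error.}
Both $(X_i)_i$ and $(\tau_i)_i$ are non-negative and sum to at most $1$. Hence
$\sum_iv_i(X_i)\le1$ and $\sum_iv_i(\tau_i)\le1$. Furthermore,
$1-M\le(B-\beta)^+/\beta$, and so $\E[1-M]\le\delta$. With \eqref{eq:delta}, we
obtain
\begin{equation}\label{eq:errors}
 \sum_ie_i\le2\,\E[1-M]+\E[(\beta-B)^+]\le2\delta+\beta\delta
 \le\tfrac{11}4\delta .
\end{equation}

\textbf{Step II: A bound for each bidder.}
Concavity gives $v_i(\bar x_i)\ge V_i$ and
$v_i(\frac34x_i^*)\ge\frac34v_i(x_i^*)$, and hence
$v_i(\tau_i)-V_i\ge\eps D_i$. Lemma~\ref{lem:deviation} then yields
\begin{equation}\label{eq:basic}
 (1-\tau_i)D_i\le\beta w_i+\frac{e_i}{\eps}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
 D_i\le\beta(x_i^*-\bar x_i)+\eps\beta x_i^*+\frac{4e_i}{\eps}.
\end{equation}
If $D_i\le0$, then $D_i\le(1-\tau_i)D_i$, and \eqref{eq:claim} follows from
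\eqref{eq:basic} and $w_i\le x_i^*-\bar x_i$.

Assume now that $D_i>0$. By concavity, $v_i(X_i)\ge X_iv_i(1)$. Thus
$\bar x_iv_i(x_i^*)\le V_i<\frac34v_i(x_i^*)$, which implies $\bar x_i<\frac34$
and $\tau_i\le\frac34$. Dividing \eqref{eq:basic} by $1-\tau_i\ge\frac14$, we
see that it suffices to show
\begin{equation}\label{eq:ratio}
 \frac{w_i}{1-\tau_i}\le x_i^*-\bar x_i+\eps x_i^* .
\end{equation}
For $w_i\le0$, the left-hand side is at most $w_i\le x_i^*-\bar x_i$. For
$w_i>0$, put $t:=w_i/(1-\bar x_i)$. Then $0<t\le\frac34x_i^*$, because
$w_i\le\frac34x_i^*(1-\bar x_i)$. We also have $t\le x_i^*-\bar x_i$, because
\[
 (x_i^*-\bar x_i)(1-\bar x_i)-w_i
 =\Big(\bar x_i-\frac{x_i^*}2\Big)^2+\frac{x_i^*(1-x_i^*)}4\ge0 .
\]
Since $1-\tau_i=(1-\bar x_i)(1-\eps t)$ and $\eps t\le\frac38$, it follows that
\[
 \frac{w_i}{1-\tau_i}=t+\frac{\eps t^2}{1-\eps t}
 \le x_i^*-\bar x_i+\frac{9/16}{5/8}\,\eps\,(x_i^*)^2
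 \le x_i^*-\bar x_i+\eps x_i^* .
\]
This proves \eqref{eq:ratio}, and hence \eqref{eq:claim}.

\textbf{Step III: Summation.}
By \eqref{eq:delta}, we have $\sum_i(x_i^*-\bar x_i)=\PP(B=0)\le\delta$. Summing
\eqref{eq:claim} over all bidders and using \eqref{eq:errors} and
$\beta\le\frac34$ gives
\[
 \frac34-V\le\frac34\delta+\frac34\eps+\frac{11\delta}{\eps}.
\]
If $\delta=0$, we let $\eps\to0$. Otherwise, we choose
$\eps=4\sqrt\delta\le\frac12$. The right-hand side then equals
$\frac34\delta+\frac{23}4\sqrt\delta$, which is at most $6\sqrt\delta$.

\medskip
\textbf{Proof of Theorem~\ref{thm:dispersion}b:}
Choose $q:=\delta$, $n:=\lceil1/q\rceil$, $s:=\frac12+\frac13\sqrt q$ and
$P:=1-s$. Then $\sigma\le2q$ and $sP=\frac14-\frac q9$. As $q\to0$,
\[
 2\sqrt{psP}=\sqrt{(1-q)\big(1-\tfrac49q\big)}=1-\tfrac{13}{18}q+O(q^2),
 \qquad R=1-\tfrac34q+O(q^2).
\]
The difference is $\frac1{36}q+O(q^2)$, so \eqref{eq:admissible} holds for small
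$q$. Since $a=P+O(q)$, we have
\[
 W=1-(1-P)s+O(q)=1-s^2+O(q)=\tfrac34-\tfrac13\sqrt q+O(q).
\]
This is less than $\frac34-\frac14\sqrt q$ for small $q$, and
Lemma~\ref{lem:two} completes the proof.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:budget}}\label{app:budget}

Take the parameters in the third row of Table~\ref{tab}, and let $\eps$ be small
enough for Lemma~\ref{lem:two}. Give the large bidder the budget $1$ and each
small bidder the budget $c:=\theta P$. All bids in $b^\eps$ respect these
budgets. For $0<\omega\le\sigma\theta$, replace the valuation of each small
bidder by
\[
 \hat v_i(x):=c\min\{1,x/\omega\}+a\min\{x,\theta\},
\]
which satisfies (G1). Her share is at least $\omega$ in both states of $b^\eps$.
So the new term equals $c$ in equilibrium and is at most $c$ after any
deviation. Her regret does not increase, and budgets only remove deviations.
Hence $b^\eps$ is a strict CCE of the new game.

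Each small bidder contributes $c$ to the effective welfare, and $nc=sP$. The
effective welfare of $b^\eps$ is thus $1-s(p+q(\sigma+\eps))+sP$. Allocating
$\omega$ to each small bidder and the rest to the large bidder shows that
$\EW^*\ge1-n\omega+sP$. As $\eps,\omega\to0$, the quotient of these two
expressions converges to
\[
 \frac{1-s(p+q\sigma)+sP}{1+sP}=\frac{0.836748101}{1.700875}<0.49196 .
\]
The theorem follows for sufficiently small $\eps$ and $\omega$.
\hfill$\square$

\end{document}
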